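\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\PGF}{\mathcal{PGF}}
\title[Rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$]{Rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$: coherent domains, flat modules and the failure of precovers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
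\begin{abstract}
We determine the polynomial rings over affine algebras for which some Gorenstein projective module is not Gorenstein flat. This gives coherent local domains, and countably generated algebras over large fields, with that property. We then construct a commutative ring with a flat Gorenstein projective module that is not projective. Finally, relative to the consistency of a strongly compact cardinal, we show that Gorenstein projective precovers need not exist.
\end{abstract}
\maketitle

\section{Introduction}

All rings have an identity, and modules are left modules unless stated otherwise.
The rings in Sections~\ref{sec:poly} and~\ref{sec:flat} are commutative.
Complexes are graded homologically; we totalise $\otimes$ by direct sums and $\Hom$ by products.

An acyclic complex $K$ of projective $A$-modules is \emph{totally acyclic} if $\Hom_A(K,W)$ is acyclic whenever $W$ is projective.
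The cycles of such complexes are the \emph{Gorenstein projective} modules \cite{EJ}, and they form the class $\GP(A)$.
The class $\GF(A)$ of \emph{Gorenstein flat} modules \cite{EJT} consists of the cycles of those acyclic complexes $F$ of flat modules for which $E\otimes_AF$ is acyclic for all injective right modules $E$.
Requiring the terms of $F$ to be projective gives the class $\PGF(A)$.

Holm asked whether $\GP(A)\subseteq\GF(A)$ always holds; see \cite[Remark~4.5]{DLM}.
He proved this for commutative Noetherian rings of finite Krull dimension \cite[Proposition~3.4]{Holm}.
Hua, Li and Zhang recently extended the inclusion to all module-finite algebras over commutative Noetherian rings \cite{HLZ}.
In general the answer is negative.
Over every field, Zhang found a two-sided coherent counterexample \cite{Zhang2} and a commutative coherent one \cite{Zhang}.
The latter has Krull dimension zero and needs $\aleph_\omega$ algebra generators.
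Its localisations at primes are Artinian, so none of them is a counterexample.

Two weaker assertions survive these examples.
By Iacob \cite[Theorem~3]{Iacob}, the inclusion $\GP(A)\subseteq\GF(A)$ is equivalent to $\GP(A)=\PGF(A)$.
By \v{S}aroch and \v{S}\v{t}ov\'{i}\v{c}ek \cite[Theorems~4.4 and~4.9]{SS}, it therefore implies the following.
\begin{enumerate}
\item[(F)] Every flat Gorenstein projective $A$-module is projective.
\item[(P)] Every $A$-module $M$ has a \emph{Gorenstein projective precover}, that is, a map $G\to M$ with $G\in\GP(A)$ through which every map from a Gorenstein projective module to $M$ factors.
\end{enumerate}
Bazzoni, Cort\'es-Izurdiaga and Estrada asked whether (F) holds for all rings \cite[Question~2.8 of the arXiv version]{BCE}.
Cox deduced (P) for all rings from Vop\v{e}nka's principle \cite{Cox}, and Cort\'es-Izurdiaga and \v{S}aroch deduced it from a proper class of strongly compact cardinals \cite[Section~5]{CS}.
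Whether (P) is a theorem of ZFC has remained open; see the introduction of \cite{HLZ}.

We strengthen the main theorem of \cite{Zhang} in three ways.
First we settle Holm's question for all polynomial rings over affine algebras.
These rings are coherent, being directed unions of Noetherian rings along flat maps.

\begin{theorem}\label{thm:poly}
Let $S$ be a finitely generated commutative algebra over a field $k$, let $X$ be a set of variables, and put $A=S[X]$.
The following are equivalent.
\begin{enumerate}
\item $\GP(A)\not\subseteq\GF(A)$.
\item Some Gorenstein projective $A$-module has infinite Gorenstein flat dimension.
\item $S$ is not Gorenstein, $X$ is infinite, and $\max(|k|,|X|)\geq\aleph_\omega$.
\end{enumerate}
If $|X|\geq\aleph_\omega$ and $\mathfrak m$ is a maximal ideal of $S$ with $S_{\mathfrak m}$ not Gorenstein, then \textup{(1)} and \textup{(2)} also hold for the local ring $A_{(\mathfrak m,X)}$.
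\end{theorem}

The non-Gorenstein rings $k[s^3,s^2t,st^2,t^3]$ and $\mathbb C[t^3,t^4,t^5]$ give the following.

\begin{corollary}\label{cor:examples}
\textup{(1)} Every field $k$ is contained in a coherent, integrally closed local domain having a Gorenstein projective module of infinite Gorenstein flat dimension.

\textup{(2)} For $A=\mathbb C[t^3,t^4,t^5][x_1,x_2,\ldots]$, one has $\GP(A)\subseteq\GF(A)$ if and only if $2^{\aleph_0}<\aleph_\omega$.
\end{corollary}

When $X$ is countable, every ideal of $S[X]$ is countably generated.
So the theorem of \cite{HLZ} does not extend to $\aleph_0$-Noetherian rings, contrary to an assertion in \cite[Theorem~4.6]{Notes}.

Next, (F) fails, even for commutative rings.

\begin{theorem}\label{thm:flat}
Over any field $k$, some commutative $k$-algebra $A$ has a flat Gorenstein projective module that is not projective.
Moreover, for each $n\geq1$, it has a Gorenstein projective module whose flat dimension and Gorenstein flat dimension both equal $n$.
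\end{theorem}

The results above are proved in ZFC.
In view of \cite{CS}, a counterexample to (P) calls for an additional hypothesis.

\begin{theorem}\label{thm:precover}
Assume that there is a strongly compact cardinal and that the measurable cardinals form a set.
Then, over any field $k$, some left coherent $k$-algebra $A$ has a finitely presented simple module with no Gorenstein projective precover.
In particular, the cotorsion pair $(\GP(A),\GP(A)^\perp)$ is not complete.
\end{theorem}

The hypothesis is consistent if the existence of one strongly compact cardinal $\kappa$ is.
Indeed, if there are measurable cardinals above $\kappa$, cut the universe off at the least of them.
Together with \cite{CS}, this gives the following.

\begin{corollary}
If ZFC is consistent with a proper class of strongly compact cardinals, then the statement that \textup{(P)} holds for all rings is independent of ZFC.
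\end{corollary}

We do not claim that the ring in Theorem~\ref{thm:flat} is coherent, and the ring in Theorem~\ref{thm:precover} is not commutative.
We do not know whether the strongly compact cardinal can be removed from Theorem~\ref{thm:precover}.

Theorems~\ref{thm:poly} and~\ref{thm:flat} build on Zhang's idea \cite{Zhang} of tensoring an acyclic complex with a resolution of a flat module all of whose $\Ext$ groups into free modules vanish.
There the vanishing comes from group cohomology \cite{DKLT}.
Here it is proved directly for a localisation of a polynomial ring; the case of a large field is in the spirit of a conjecture of Gruson discussed in \cite{Thorup}.
The proof of Theorem~\ref{thm:precover} is independent of the other two.

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

For a complex $K$, write $C_n(K)=\operatorname{coker}(K_{n+1}\to K_n)$.
If $K$ is an acyclic complex of projective $A$-modules, then
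\begin{equation}\label{eq:tor}
\Tor_i^A(N,C_n(K))\cong H_{n+i}(N\otimes_AK)\qquad(i\geq1).
\end{equation}

Until the proof of the theorem, $S$ is any nonzero commutative ring.
We consider a flat $S$-algebra $A$ and subsets $\Sigma_n\subseteq A$ of cardinality $\aleph_n$, for $n\geq1$, of one of three kinds.
\begin{enumerate}
\item[(a)] $A=S[X]$ with $|X|\geq\aleph_\omega$. The $\Sigma_n$ are pairwise disjoint subsets of $X$.
\item[(b)] $(S,\mathfrak m)$ is local and $A=S[X]_{(\mathfrak m,X)}$, with $X$ and $\Sigma_n$ as in (a).
\item[(c)] $S$ is an algebra over a countable field $k_0$, and $A=S\otimes_{k_0}k[X]$, where $X$ is infinite and $k\supseteq k_0$ is a field with $|k|\geq\aleph_\omega$.
Choose distinct $x_1,x_2,\ldots\in X$ and subfields $k_0\subseteq k_1\subseteq\cdots\subseteq k$ with $|k_n|=\aleph_n$ for $n\geq1$.
Put $\Sigma_n=\{x_n-a\mid a\in k_n\}$.
\end{enumerate}
Let $T_n$ be the multiplicative set generated by $\Sigma_1\cup\cdots\cup\Sigma_n$, with $T_0=\{1\}$, and put
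\[
T=\bigcup_nT_n,\qquad L_n=T_n^{-1}A,\qquad L=T^{-1}A.
\]
The ring $L$ is faithfully flat over $S$.
In cases (a) and (c) it is a nonzero free $S$-module.
In case (b) it is flat, and $L/\mathfrak mL$ is a localisation of the domain $(S/\mathfrak m)[X]$ at nonzero elements.

\begin{lemma}\label{lem:rho}
Let $n\geq1$ and let $Z\subseteq A$ have cardinality at most $\aleph_{n-1}$.
There are $s\in\Sigma_n$ and an $S$-linear map $\rho\colon A\to A$ which commutes with multiplication by the elements of $T_{n-1}$, fixes $Z$ pointwise, and vanishes on $sA$.
\end{lemma}

\begin{proof}
In cases (a) and (b), the elements of $Z$ can be written using at most $\aleph_{n-1}$ variables.
Take a variable $s\in\Sigma_n$ not among them, and let $\rho$ be the substitution $s\mapsto0$.

In case (c), choose a field $k_{n-1}\subseteq l\subseteq k$ with $|l|\leq\aleph_{n-1}$ and $Z\subseteq S\otimes_{k_0}l[X]$.
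Some $a\in k_n$ is transcendental over $l$; put $s=x_n-a$.
Then $l[x_n]\cap sk[x_n]=0$.
Hence there is an $l$-linear endomorphism $\rho_0$ of $k[x_n]$ which is the identity on $l[x_n]$ and zero on $sk[x_n]$.
Take $\rho=1\otimes\rho_0$ on
\[
A=\bigl(S\otimes_{k_0}l[X\setminus\{x_n\}]\bigr)\otimes_lk[x_n].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:vanishing}
$\Ext_A^i(L,A\otimes_SN)=0$ for all $S$-modules $N$ and all $i\geq0$.
\end{proposition}

\begin{proof}
Put $M=A\otimes_SN$.
Let $L'$ be $L$, or $L_m$ with $m\geq n$.
Since $L'\otimes_A^{\mathbf L}L_n\cong L'$, there is a spectral sequence
\begin{equation}\label{eq:ss}
\Ext_A^p\bigl(L',\Ext_A^q(L_n,M)\bigr)\Longrightarrow\Ext_A^{p+q}(L',M).
\end{equation}
So it suffices to show that $\Ext_A^i(L_n,M)=0$ for $i<n$.

This is vacuous for $n=0$.
Assume it for $n-1$, and put $H=\Ext_A^{n-1}(L_{n-1},M)$.
By \eqref{eq:ss}, the group $\Ext_A^i(L_n,M)$ vanishes for $i<n-1$ and equals $\Hom_A(L_n,H)$ for $i=n-1$.
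Any map $L_n\to H$ has image in $\bigcap_{s\in\Sigma_n}sH$.
We show that this intersection is zero.

Let $A_0$ be the subring of $A$ generated by $T_{n-1}$.
Since $|A_0|\leq\aleph_{n-1}$, the flat $A_0$-module $T_{n-1}^{-1}A_0$ has a free resolution $F$ whose terms have cardinality at most $\aleph_{n-1}$.
Then $A\otimes_{A_0}F$ is a free resolution of $L_{n-1}$, so $H=H^{n-1}\Hom_{A_0}(F,M)$.

Let $c\colon F_{n-1}\to M$ be a cocycle.
There is $Z\subseteq A$ with $|Z|\leq\aleph_{n-1}$ such that every value of $c$ is a sum of tensors $z\otimes v$ with $z\in Z$ and $v\in N$.
Take $s$ and $\rho$ from Lemma~\ref{lem:rho}.
The map $\rho\otimes1\colon M\to M$ is $A_0$-linear.
The endomorphism of $H$ that it induces fixes $[c]$ and kills $sH$.
Thus $[c]\in sH$ forces $[c]=0$.
\end{proof}

A complex $C$ is \emph{pure acyclic} if $N\otimes C$ is acyclic for every finitely presented module $N$.
Its character dual $C^+=\Hom_{\mathbb Z}(C,\mathbb Q/\mathbb Z)$ is then contractible, so the tensor product of $C$ with any complex is acyclic.
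We use two further facts, valid over any ring.

\begin{proposition}[Emmanouil \cite{Emmanouil}, Neeman \cite{Neeman}]\label{prop:pure}
\leavevmode
\begin{enumerate}
\item If $P$ is a complex of projective modules and $C$ is pure acyclic, then $\Hom(P,C)$ is acyclic.
\item For every complex $F$ of flat modules, there are a complex $P$ of projective modules and a chain map $P\to F$ with pure acyclic cone.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:transfer}
Let $P$ be an acyclic complex of projective $S$-modules, and let $Q\to L$ be a free resolution over $A$.
Then $K=P\otimes_SQ$ is a totally acyclic complex of projective $A$-modules, and
\begin{equation}\label{eq:transfer}
H_n(N\otimes_AK)\cong H_n\bigl((N\otimes_AL)\otimes_SP\bigr)
\end{equation}
for every $A$-module $N$ and every $n$.
\end{proposition}

\begin{proof}
The terms of $K$ are projective.
Since $L$ is flat over $A$, the cone of $Q\to L$ is pure acyclic.
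Tensoring it over $A$ with $N\otimes_SP$ gives \eqref{eq:transfer}.
As $L$ is flat over $S$, the case $N=A$ shows that $K$ is acyclic.

Let $J$ be a set and put $C=\Hom_A(Q,A^{(J)})$.
If $N'$ is a finitely presented $S$-module, then $N'\otimes_S-$ commutes with products, so
\[
N'\otimes_SC\cong\Hom_A\bigl(Q,A\otimes_SN'^{(J)}\bigr).
\]
This is acyclic by Proposition~\ref{prop:vanishing}.
Thus $C$ is pure acyclic over $S$.
By Proposition~\ref{prop:pure}(1), the complex $\Hom_A(K,A^{(J)})\cong\Hom_S(P,C)$ is acyclic.
\end{proof}

\begin{corollary}\label{cor:nonGor}
Suppose that $S$ is Noetherian, has a dualizing complex, and is not Gorenstein.
Then some Gorenstein projective $A$-module has infinite Gorenstein flat dimension.
\end{corollary}

\begin{proof}
By Iyengar and Krause \cite[Corollary~5.5]{IK}, such a ring $S$ has an acyclic complex $P$ of projective modules that is not totally acyclic.
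Since $\PGF(S)\subseteq\GP(S)$ \cite[Theorem~4.4]{SS}, there is an injective $S$-module $I$ such that $I\otimes_SP$ is not acyclic.

Embed $L\otimes_SI$ in an injective $L$-module $E$.
Then $E$ is injective over $A$, and $E\otimes_AL\cong E$.
By faithful flatness, $I$ embeds in $E$, so it is a direct summand of $E$ over $S$.
By \eqref{eq:transfer}, the complex $E\otimes_AK$ is not acyclic.

The module $G=\bigoplus_{n\in\mathbb Z}C_n(K)$ is Gorenstein projective, and \eqref{eq:tor} gives $\Tor_i^A(E,G)\neq0$ for all $i\geq1$.
The functors $\Tor_i^A(E,-)$ with $i\geq1$ vanish on $\GF(A)$.
Hence $G$ has no finite resolution by Gorenstein flat modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Affine algebras and their localisations have dualizing complexes.
The last assertion is therefore Corollary~\ref{cor:nonGor} in case (b), with base ring $S_{\mathfrak m}$.
Clearly (2) implies (1).

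Assume (3).
If $|X|\geq\aleph_\omega$, case (a) gives (2).
If $|k|\geq\aleph_\omega$, write $S=S_0\otimes_{k_0}k$ with $S_0$ finitely generated over a countable subfield $k_0$.
Extension of the ground field preserves the Gorenstein property of affine algebras, so $S_0$ is not Gorenstein.
Case (c), with base ring $S_0$, gives (2).

Now assume that (3) fails.
Let $K$ be a totally acyclic complex of projective $A$-modules, and let $E$ be an injective $A$-module.
To refute (1), it suffices to show that $E\otimes_AK$ is acyclic.

Suppose that $S$ is Gorenstein, and let $X'\subseteq X$ be finite.
The ring $S[X']$ is Gorenstein of finite Krull dimension, and $A$ is free over it.
So $E$ is injective over $S[X']$, and hence has finite flat dimension over it.
Therefore $E\otimes_{S[X']}K$ is acyclic.
The direct limit of these complexes is $E\otimes_AK$.

The case of finite $X$ is covered by Holm's result recalled in the introduction.
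In the remaining case, $|A|\leq\aleph_n$ for some $n<\omega$.
Every flat $A$-module then has projective dimension at most $n+1$ \cite{Simson}.
Since $A$ is coherent, $E^+$ is flat.
Hence $(E\otimes_AK)^+\cong\Hom_A(K,E^+)$ is acyclic.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}}\label{sec:flat}

We will apply Proposition~\ref{prop:transfer} after constructing an acyclic complex of flat modules that vanishes in positive degrees and is not pure acyclic.
Positselski constructed such complexes over noncommutative rings \cite{Positselski}; we need a commutative example.

Write $\Kos(y_1,\ldots,y_n)$ for the Koszul complex, placed in degrees $0,\ldots,n$.
For an element $u$ of a ring $S$ with $u^2=0$, put
\[
U(u)=[\,\cdots\xrightarrow{u}S\xrightarrow{u}S\xrightarrow{u}S\longrightarrow0\,],
\]
with the last copy of $S$ in degree $0$.

\begin{lemma}\label{lem:step}
Let $S'$ be a commutative ring and let $u'\in S'$ satisfy $u'^2=0$.
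There are a commutative $S'[y]$-algebra $S''$, free as an $S'[y]$-module, and elements $u,c\in S''$ with $u^2=0$, such that:
\begin{enumerate}
\item over $S''$ there is a chain map $\Kos(y)\otimes U(u')\to U(u)$ which is multiplication by $c$ in degree $0$;
\item multiplication by $c$ induces an injection $S'/u'S'\to S''/uS''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the complex $(G,\partial)=\Kos(y)\otimes U(u')$ over $S'[y]$.
Make $\bigoplus_iG_i$ a module over $S'[y,u]/(u^2)$ by letting $u$ act as $\partial$.
Let $S''$ be the trivial extension
\[
S''=S'[y,u]/(u^2)\ltimes\bigoplus_iG_i,
\]
and let $c$ be the basis element of $G_0$.
Since $\partial g=ug$ in $S''$, the inclusions $G_i\subseteq S''$ extend to a chain map $S''\otimes_{S'[y]}G\to U(u)$.
This proves (1).
For (2), note that $uS''\cap G_0=\partial G_1$ and $G_0/\partial G_1\cong S'/u'S'$.
\end{proof}

\begin{proposition}\label{prop:bounded}
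For any field $k$, there are a commutative $k$-algebra $S$, an $S$-module $N_0$, and an acyclic complex $F$ of flat $S$-modules, such that $F_i=0$ for $i>0$ and $H_0(N_0\otimes_SF)\neq0$.
\end{proposition}

\begin{proof}
Fix $m\geq1$.
Start with the ring $k$ and the element $u_{m+1}=0$, and apply Lemma~\ref{lem:step} $m$ times, numbering the new elements downwards.
We obtain a $k$-algebra $S_m$ with elements $y_n,u_n,c_n$ and chain maps
\[
g_n\colon\Kos(y_n)\otimes U(u_{n+1})\longrightarrow U(u_n)\qquad(1\leq n\leq m),
\]
where $g_n$ is $c_n$ in degree $0$.
The ring $S_m$ is free over the polynomial ring $k[y_1,\ldots,y_m]$.
By Lemma~\ref{lem:step}(2), $c_1\cdots c_m\notin u_1S_m$.

Put $S=\prod_mS_m/\bigoplus_mS_m$.
For fixed $n$, the elements $y_n,u_n,c_n$ of the rings $S_m$ with $m\geq n$ define elements of $S$, which we denote by the same letters.
Each component of $g_n$ is a finite matrix whose size does not depend on $m$, so we also get chain maps $g_n$ over $S$.
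For every $n$ we have $c_1\cdots c_n\notin u_1S$.
Reduced products are exact, so $H^i\Hom_S(\Kos(y_1,\ldots,y_n),S)=0$ for $i<n$.

For $n\geq0$, put $D^n=\Kos(y_1,\ldots,y_n)\otimes U(u_{n+1})$.
This is a complex of finitely generated free $S$-modules in nonnegative degrees.
Using the chain maps $1\otimes g_n\colon D^n\to D^{n-1}$, define
\[
F=\varinjlim_n\Hom_S(D^n,S).
\]
The terms of $F$ are flat, and $F_i=0$ for $i>0$.
The complex
\[
\Hom_S(D^n,S)\cong\Hom_S\bigl(U(u_{n+1}),\Hom_S(\Kos(y_1,\ldots,y_n),S)\bigr)
\]
has no cohomology in cohomological degrees below $n$.
Hence $F$ is acyclic.

Finally, let $N_0=H_0(D^0)=S/u_1S$.
Then
\[
H_0(N_0\otimes_SF)\cong\varinjlim_n\Hom_S(H_0(D^n),N_0).
\]
At stage $n$, the identity of $N_0$ becomes the map $1\mapsto c_1\cdots c_n+u_1S$, which is nonzero.
So the limit is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take $S$, $N_0$ and $F$ from Proposition~\ref{prop:bounded}, and $P\to F$ from Proposition~\ref{prop:pure}(2).
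Then $H_i(N\otimes_SP)\cong H_i(N\otimes_SF)$ for all $S$-modules $N$.
In particular, $P$ is acyclic.
Let $A=S[X]$ with $|X|=\aleph_\omega$, and let $K$ be the totally acyclic complex of Proposition~\ref{prop:transfer}.
By \eqref{eq:transfer}, we have $H_i(-\otimes_AK)=0$ for $i>0$, whereas
\[
H_0\bigl((N_0\otimes_SA)\otimes_AK\bigr)\cong L\otimes_SH_0(N_0\otimes_SP)\neq0.
\]

Put $G_n=C_{-n}(K)\in\GP(A)$ for $n\geq0$.
By \eqref{eq:tor}, the flat dimension of $G_n$ is at most $n$; in particular, $G_0$ is flat.
For $n\geq1$, the functor $\Tor_n^A(-,G_n)\cong H_0(-\otimes_AK)$ is nonzero and left exact.
It is therefore nonzero on some injective module.
Hence the Gorenstein flat dimension of $G_n$ is at least $n$, and both dimensions equal $n$.

If $G_0$ were projective, then $0\to G_0\to K_{-1}\to G_1\to0$ would split, because $G_1\in\GP(A)$.
This is impossible, since $G_1$ is not flat.
\end{proof}

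\section{Proof of Theorem~\ref{thm:precover}}\label{sec:precover}

Choose a cardinal $\lambda$ that is at least as large as every measurable cardinal.
It is then at least as large as a strongly compact cardinal.
We use only the following two consequences.
\begin{enumerate}
\item[(U1)] Every proper $\lambda^+$-complete filter extends to a countably complete ultrafilter.
\item[(U2)] Every $\lambda^+$-complete ultrafilter is principal.
\end{enumerate}

Write $(-)^*=\Hom_k(-,k)$, and put
\[
V=k^{(\lambda)},\qquad N=V^*=k^\lambda,\qquad E=\End_k(N),\qquad R=\{r^*\mid r\in\End_k(V)\}\subseteq E.
\]
The rings $E$ and $R\cong\End_k(V)^{\mathrm{op}}$ are von Neumann regular, and $N$ is a simple projective module over each of them.
The rule $v\cdot r^*=r(v)$ makes $V$ a projective right $R$-module with dual $N$.
So $N$ is also injective over $R$.
Let
\[
\Lambda=\begin{pmatrix}E&E\oplus E\\0&R\end{pmatrix}.
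\]
A $\Lambda$-module is a quadruple $(Y,Z,\alpha,\beta)$, where $Y$ is an $R$-module, $Z$ is an $E$-module, and $\alpha,\beta\colon Y\to Z$ are $R$-linear.
With $p_1,p_2\colon N\oplus N\to N$ the projections, put
\[
M=(N,0,0,0),\qquad M'=(N\oplus N,N,p_1,p_2).
\]
Let $a,b\colon M'\to M$ be the epimorphisms given by $p_1,p_2$ respectively, and put $B=\ker a$.

Let $\Gamma=\Lambda[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ central and acting as zero on $B$.
The ring of the theorem is
\[
A=\begin{pmatrix}\Gamma&B\\0&k\end{pmatrix}.
\]
We regard modules over $\Gamma$, $\Lambda$ and $R$ as $A$-modules through the surjections $A\to\Gamma\to\Lambda\to R$.
Then $M=V^*$, so there is a natural isomorphism
\begin{equation}\label{eq:dual}
\Ext_A^1(-,M)\cong\Tor_1^A(V,-)^*.
\end{equation}
As a left module, $A=\Gamma\oplus P$, where $P$ is the second column.
There is an exact sequence
\begin{equation}\label{eq:column}
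0\longrightarrow B\longrightarrow P\longrightarrow I\longrightarrow0,
\end{equation}
where $I$ is the one-dimensional module belonging to the corner $k$.
The module $I$ is injective, since $\Hom_A(-,I)$ is the dual of the component at that corner.
We will show that $M$ has no Gorenstein projective precover.

\begin{lemma}\label{lem:coherent}
The ring $A$ is left coherent, and $M$ is simple and finitely presented.
\end{lemma}

\begin{proof}
Consider a ring $\left(\begin{smallmatrix}A_1&H\\0&A_2\end{smallmatrix}\right)$, with $A_1,A_2$ left coherent and $H$ finitely presented over $A_1$.
Both components of a finitely generated free module are finitely presented.
Hence any map from it to a module with finitely presented components has finitely generated kernel.
So this ring is left coherent, and modules with finitely presented components are finitely presented.

It follows that $\Lambda$ is left coherent, and that $B$ and $M$ are finitely presented over $\Lambda$.
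The same holds over $\Gamma$, which is free of rank two over $\Lambda$.
Now apply the first paragraph to $A$.
The module $M$ is simple because $N$ is simple over $R$.
\end{proof}

A poset is \emph{$\lambda^+$-directed} if each subset of cardinality at most $\lambda$ has an upper bound.
The next proof uses countably complete ultrapowers of direct sums, an idea found in \cite{Saroch}; see also \cite{CS}.

\begin{lemma}\label{lem:lim}
Let $D$ be a $\lambda^+$-directed poset.
For every $n\geq0$, the functor $\varprojlim^n$ on inverse systems of vector spaces over $D$ commutes with arbitrary direct sums.
\end{lemma}

\begin{proof}
Let $F=\bigoplus_jF_j$ be a direct sum of inverse systems.
For $(x_d)\in\varprojlim F$, the finite supports of the $x_d$ increase with $d$.
Their union is finite, since countable subsets of $D$ are bounded.
This proves the case $n=0$.
By taking injective resolutions of the $F_j$, it remains to show that $\varprojlim^nF=0$ for $n\geq1$ when every $F_j$ is an injective system.

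Recall that $\varprojlim^nF$ is the cohomology of the complex of cochains $c(d_0,\ldots,d_n)\in F(d_0)$, indexed by $d_0\leq\cdots\leq d_n$, with
\[
(\delta c)(d_0,\ldots,d_{n+1})=c(d_1,\ldots,d_{n+1})|_{d_0}+\sum_{i=1}^{n+1}(-1)^ic(d_0,\ldots,\widehat{d_i},\ldots,d_{n+1});
\]
see \cite{Jensen}.
By (U1), some countably complete ultrafilter $\mathcal U$ on $D$ contains all the sets $\{d\mid d\geq d_0\}$.
Let $F_j^{\mathcal U}$ be the system of ultrapowers $F_j(d_0)^D/\mathcal U$.
Since $F_j$ is injective, the diagonal embedding $F_j\to F_j^{\mathcal U}$ has a retraction $r_j$.

Given an $n$-cocycle $c=(c_j)$ of $F$, put
\[
h_j(d_0,\ldots,d_{n-1})=(-1)^nr_j\bigl([\,d\mapsto c_j(d_0,\ldots,d_{n-1},d)\,]_{\mathcal U}\bigr).
\]
The identity $(\delta c_j)(d_0,\ldots,d_n,d)=0$ for $d\geq d_n$ gives $\delta h_j=c_j$.
Suppose that $h_j(d_0,\ldots,d_{n-1})\neq0$ for infinitely many $j$.
By countable completeness, there is a single $d$ with $c_j(d_0,\ldots,d_{n-1},d)\neq0$ for infinitely many $j$, which is impossible.
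So $h=(h_j)$ is a cochain of $F$, and $\delta h=c$.
\end{proof}

For a direct system $(P_d)$ of projective modules, one has \cite[Th\'eor\`eme~4.2]{Jensen}
\begin{equation}\label{eq:jensen}
\Ext^n(\varinjlim P_d,H)\cong{\varprojlim}^n\Hom(P_d,H).
\end{equation}
Lemma~\ref{lem:lim} therefore gives the following.

\begin{corollary}\label{cor:small}
Let $Y$ be a module over a $k$-algebra that is a $\lambda^+$-directed union of finitely generated projective submodules.
Then each $\Ext^n(Y,-)$ commutes with direct sums.\qed
\end{corollary}

For vector spaces $U$ and $W$, put
\[
Y(U)=\Hom_k(V,U),\qquad Z(W)=\Hom_k(W,N).
\]
The first is an $R$-module by $r^*\cdot y=y\circ r$, and the second is an $E$-module by composition.

\begin{lemma}\label{lem:Y}
For every set $J$, one has $\Hom_R(Y(U),N^{(J)})\cong(U^*)^{(J)}$, where $w\in U^*$ corresponds to $y\mapsto y^*(w)$.
Moreover, $\Ext_R^n(Y(U),N^{(J)})=0$ for $n\geq1$.
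\end{lemma}

\begin{proof}
The module $Y(U)$ is the $\lambda^+$-directed union of the $Y(U_0)$, for $U_0\subseteq U$ of dimension at most $\lambda$.
Each $Y(U_0)$ is a direct summand of $Y(V)\cong R$.
By Corollary~\ref{cor:small}, we may assume that $J$ has one element.
The evaluation map $V\otimes_RY(U)\to U$ is bijective for $U=V$.
It is therefore bijective for direct summands of $V$, and then for all $U$ by passing to unions.
Both assertions follow, because $N=V^*$ is injective over $R$.
\end{proof}

\begin{lemma}\label{lem:Z}
For every set $J$, one has $\Hom_E(Z(W),N^{(J)})\cong W^{(J)}$, where $w\in W$ corresponds to $z\mapsto z(w)$.
Moreover, $\Ext_E^n(Z(W),N^{(J)})=0$ for $n\geq1$.
\end{lemma}

\begin{proof}
Call a vector space $C$ \emph{small} if it embeds in $N$.
For small $C$, the module $Z(C)$ is a direct summand of $Z(N)=E$, and evaluation $C\to\Hom_E(Z(C),N)$ is bijective.
Since $N^\lambda\cong N$, a product of at most $\lambda$ small spaces is small.
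Hence the subspaces $W'\subseteq W$ with $W/W'$ small form a $\lambda^+$-directed poset $D(W)$ under reverse inclusion.
The module $Z(W)$ is the union of the corresponding $Z(W/W')$.
By Corollary~\ref{cor:small}, we may again assume that $J$ has one element.

Fix $n\geq0$, and consider the covariant additive functor $\Phi(W)=\Ext_E^n(Z(W),N)$.
We first show that $\Phi$ preserves direct sums $W=\bigoplus_tW_t$ of at most $\lambda$ spaces.
The poset $D=\prod_tD(W_t)$ is $\lambda^+$-directed, and the subspaces $\bigoplus_tW_t'$ with $(W_t')\in D$ are cofinal in $D(W)$.
By \eqref{eq:jensen} and Lemma~\ref{lem:lim},
\[
\Phi(W)\cong{\varprojlim_D}^n\bigoplus_tW_t/W_t'\cong\bigoplus_t{\varprojlim_D}^nW_t/W_t'\cong\bigoplus_t\Phi(W_t).
\]
The last step uses $Z(W_t)=\varinjlim_DZ(W_t/W_t')$.
These isomorphisms are compatible with the inclusions $W_t\to W$.

We finish with the argument of the \L o\'s--Eda theorem on slender modules; compare \cite[Chapter~III]{EM}.
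Let $W=k^{(\Omega)}$ and $\xi\in\Phi(W)$.
For $\Delta\subseteq\Omega$, let $e_\Delta\colon W\to W$ be the projection onto $k^{(\Delta)}$.
Consider the ideal of sets
\[
\mathcal I=\{\Delta\subseteq\Omega\mid\Phi(e_\Delta)\xi=0\}.
\]
Suppose that $\Delta$ is a disjoint union of at most $\lambda$ sets $\Delta_t$.
By the previous paragraph, all but finitely many $\Delta_t$ belong to $\mathcal I$, and $\Phi(e_\Delta)\xi=\sum_t\Phi(e_{\Delta_t})\xi$.
Thus $\mathcal I$ is closed under unions of at most $\lambda$ sets.
Also, the Boolean algebra $\mathcal P(\Omega)/\mathcal I$ has no infinite sequence of pairwise disjoint nonzero elements, so it is finite.

Each atom of this algebra defines a $\lambda^+$-complete ultrafilter on $\Omega$, which is principal by (U2).
Hence $\Omega\setminus\Delta\in\mathcal I$ for some finite $\Delta$, and $\xi$ comes from $\Phi(k^{(\Delta)})$.
The space $k^{(\Delta)}$ is small.
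So $\xi=0$ if $n\geq1$, and $\xi$ is evaluation at an element of $W$ if $n=0$.
That element is unique, since maps $W\to N$ separate points.
\end{proof}

Let $\eta\in\Ext_A^1(M,M)$ be the class of
\[
0\longrightarrow M\xrightarrow{\ \varepsilon\ }\Gamma\otimes_\Lambda M\longrightarrow M\longrightarrow0.
\]
The next proposition realises an arbitrary endomorphism of a dual space on a Gorenstein projective module.
The point is that the endomorphism need not be a transpose.

\begin{proposition}\label{prop:realise}
Let $U$ be a vector space and let $\varphi$ be any linear endomorphism of $W=U^*$.
There is $G\in\GP(A)$ with $\Tor_1^A(V,G)\cong U$ such that, identifying $\Ext_A^1(G,M)$ with $W$ by \eqref{eq:dual}:
\begin{enumerate}
\item the map $a_*\colon\Ext_A^1(G,M')\to\Ext_A^1(G,M)$ is bijective, and $b_*=\varphi a_*$;
\item every element of $\Ext_A^1(G,M)$ equals $\pi^*\eta$ for some $\pi\colon G\to M$.
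\end{enumerate}
\end{proposition}

\begin{proof}
Define a $\Lambda$-module $X=(Y(U),Z(W),\alpha,\beta)$ by $\alpha(y)=y^*$ and $\beta(y)=y^*\circ\varphi$.
For an arbitrary $\Lambda$-module $X'=(Y',Z',\alpha',\beta')$, there are natural isomorphisms
\[
\Hom_\Lambda(X',M^{(J)})\cong\Hom_R(Y',N^{(J)}),\qquad
\Hom_\Lambda(X',M'^{(J)})\cong\Hom_E(Z',N^{(J)}).
\]
Under them, $a$ and $b$ induce $g\mapsto g\alpha'$ and $g\mapsto g\beta'$.
Both components of a projective $\Lambda$-module are projective, so these isomorphisms extend to $\Ext$.

By Lemmas~\ref{lem:Y} and~\ref{lem:Z}, the groups $\Ext_\Lambda^n(X,M^{(J)})$ and $\Ext_\Lambda^n(X,M'^{(J)})$ vanish for $n\geq1$.
For $n=0$ both are $W^{(J)}$; here $a$ induces the identity and $b$ induces $\varphi^{(J)}$.
Consequently
\begin{equation}\label{eq:null}
\Ext_\Lambda^n(X,B^{(J)})=0\qquad\text{for all }n\geq0\text{ and all }J.
\end{equation}

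We now fold a resolution of $X$ into a module over the dual numbers, as in \cite{RZ}.
Let $(Q_\bullet,\partial)$ be a projective resolution of $X$ over $\Lambda$, and put $Q=\bigoplus_{n\geq0}Q_n$.
Define a complex $K$ of projective $A$-modules by
\[
K_i=\Gamma\otimes_\Lambda Q=Q\oplus\varepsilon Q,\qquad d_i=\varepsilon+(-1)^i\partial\qquad(i\in\mathbb Z).
\]
If $(\varepsilon\pm\partial)(x+\varepsilon y)=0$, then $x=\mp\partial y$, so $x+\varepsilon y=(\varepsilon\mp\partial)y$.
Thus $K$ is acyclic.
The same computation, with $\Hom_\Lambda(Q,\Lambda^{(J)})$ in place of $Q$, shows that $\Hom_A(K,\Gamma^{(J)})$ is acyclic.

If $H$ is a $\Lambda$-module, then $\Hom_A(K,H)$ has terms $\prod_n\Hom_\Lambda(Q_n,H)$ and differentials induced by $\pm\partial$.
Hence, naturally in $H$,
\begin{equation}\label{eq:fold}
H^i\Hom_A(K,H)\cong\prod_{n\geq0}\Ext_\Lambda^n(X,H)\qquad(i\in\mathbb Z).
\end{equation}
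Since $\Hom_A(K,I^{(J)})=0$, sequence \eqref{eq:column} gives $\Hom_A(K,P^{(J)})\cong\Hom_A(K,B^{(J)})$.
This is acyclic by \eqref{eq:null} and \eqref{eq:fold}.
Therefore $K$ is totally acyclic.

Put $G=C_0(K)\in\GP(A)$; it is $Q$ with $\varepsilon$ acting as $\partial$.
For $H=M$ and $i=1$, the isomorphism \eqref{eq:fold} is the dual of
\[
\Tor_1^A(V,G)\cong\bigoplus_{n\geq0}\Tor_n^\Lambda(V,X)\cong V\otimes_RY(U)\cong U.
\]
Naturality of \eqref{eq:fold} for the maps $a$ and $b$ now gives (1).

For (2), let $w\in W=\Hom_\Lambda(X,M)$, and let $\pi$ be the composite $Q\to Q_0\to X\xrightarrow{w}M$.
Since $\pi\partial=0$, this is an $A$-linear map $G\to M$.
It lifts to $1\otimes\pi\colon K_0\to\Gamma\otimes_\Lambda M$, and $(1\otimes\pi)d_1=\varepsilon\otimes\pi$.
So $\pi^*\eta$ is represented by the cocycle $K_1\to M$ induced by $\pi$, whose class is $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precover}]
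By Lemma~\ref{lem:coherent}, it suffices to show that $M$ has no Gorenstein projective precover.
Suppose that $p\colon G'\to M$ is one.
In \eqref{eq:column}, the module $P$ is projective and $I$ is injective, so $\Ext_A^2(G',B)=0$.
Hence
\begin{equation}\label{eq:onto}
a_*\colon\Ext_A^1(G',M')\longrightarrow\Ext_A^1(G',M)\quad\text{is surjective.}
\end{equation}

Choose an infinite cardinal $\theta>\dim_k\Tor_1^A(V,G')$, and put $U=k^{(\theta)}$ and $W=U^*=k^\theta$.
For $\gamma<\theta$, let $w_\gamma\in W$ be the characteristic function of $\{\delta\mid\gamma\leq\delta<\theta\}$.
These vectors are linearly independent.
So there is a linear map $\varphi\colon W\to W$ with $\varphi(w_\gamma)=w_{\gamma+1}$ for all $\gamma<\theta$.
Take $G$ from Proposition~\ref{prop:realise}, and take $\pi\colon G\to M$ with $\pi^*\eta=w_0$.
Since $p$ is a precover, $\pi=pf$ for some $f\colon G\to G'$.

Let $U_0$ be the kernel of $\Tor_1^A(V,f)\colon U\to\Tor_1^A(V,G')$.
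By the choice of $\theta$, we have $U_0\neq0$.
By \eqref{eq:dual}, the image of $f^*\colon\Ext_A^1(G',M)\to W$ is
\[
W_0=\{w\in W\mid w(U_0)=0\}.
\]
This subspace is stable under $\varphi$.
Indeed, by \eqref{eq:onto} each of its elements has the form $f^*a_*\zeta$, and
\[
\varphi(f^*a_*\zeta)=\varphi(a_*f^*\zeta)=b_*f^*\zeta=f^*b_*\zeta\in W_0.
\]

We show by transfinite induction that $w_\gamma\in W_0$ for all $\gamma<\theta$.
First, $w_0=f^*p^*\eta\in W_0$.
The successor step follows from stability under $\varphi$.
Let $\delta$ be a limit ordinal and $u\in U_0$.
Since $u$ has finite support, $w_\delta(u)=w_\gamma(u)$ for all sufficiently large $\gamma<\delta$, and so $w_\delta(u)=0$.

Thus every $w_\gamma-w_{\gamma+1}$ vanishes on $U_0$.
These are the coordinate functionals of $U$, so $U_0=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} S.~Bazzoni, M.~Cort\'es-Izurdiaga and S.~Estrada, \emph{Periodic modules and acyclic complexes}, Algebr. Represent. Theory \textbf{23} (2020), 1861--1883; arXiv:1704.06672.

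\bibitem{CS} M.~Cort\'es-Izurdiaga and J.~\v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{Cox} S.~Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra \textbf{226} (2022), Paper No.~106934.

\bibitem{DKLT} W.~Dicks, P.~H. Kropholler, I.~J. Leary and S.~Thomas, \emph{Classifying spaces for proper actions of locally-finite groups}, J. Group Theory \textbf{5} (2002), 453--480.

\bibitem{DLM} N.~Ding, Y.~Li and L.~Mao, \emph{Strongly Gorenstein flat modules}, J. Aust. Math. Soc. \textbf{86} (2009), 323--338.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, Amsterdam, 2002.

\bibitem{Emmanouil} I.~Emmanouil, \emph{On pure acyclic complexes}, J. Algebra \textbf{465} (2016), 190--213.

\bibitem{EJ} E.~E. Enochs and O.~M.~G. Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. \textbf{220} (1995), 611--633.

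\bibitem{EJT} E.~E. Enochs, O.~M.~G. Jenda and B.~Torrecillas, \emph{Gorenstein flat modules}, Nanjing Daxue Xuebao Shuxue Bannian Kan \textbf{10} (1993), 1--9.

\bibitem{Holm} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{HLZ} Y.~Hua, S.-J. Li and C.~Zhang, \emph{$\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings}, arXiv:2611.28900.

\bibitem{Iacob} A.~Iacob, \emph{Projectively coresolved Gorenstein flat and Ding projective modules}, Comm. Algebra \textbf{48} (2020), 2883--2893.

\bibitem{IK} S.~Iyengar and H.~Krause, \emph{Acyclicity versus total acyclicity for complexes over noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{Jensen} C.~U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math., vol.~254, Springer, Berlin, 1972.

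\bibitem{Neeman} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{Positselski} L.~Positselski, \emph{A bounded below, noncontractible, acyclic complex of projective modules}, arXiv:2305.11119.

\bibitem{RZ} C.~M. Ringel and P.~Zhang, \emph{Representations of quivers over the algebra of dual numbers}, J. Algebra \textbf{475} (2017), 327--360.

\bibitem{Saroch} J.~\v{S}aroch, \emph{$\Sigma$-algebraically compact modules and $\mathbf L_{\omega_1\omega}$-compact logics}, Math. Log. Q. \textbf{61} (2015), 196--201.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\bibitem{Simson} D.~Simson, \emph{A remark on projective dimension of flat modules}, Math. Ann. \textbf{209} (1974), 181--182.

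\bibitem{Notes} \emph{Some notes on Gorenstein projective modules}, preprint, arXiv:1401.4015.

\bibitem{Thorup} A.~Thorup, \emph{Completeness of the ring of polynomials}, arXiv:1312.5509.

\bibitem{Zhang} C.~Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\bibitem{Zhang2} C.~Zhang, \emph{Two-sided coherent algebras over any field with $\mathcal{PGF}(R)\subsetneq\mathcal{GP}(R)$}, arXiv:2608.18722.

\end{thebibliography}
\end{document}
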